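\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb, amsfonts, amsthm, amsmath}
\usepackage{enumerate}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ind}[1]{\mathbf{1}_{\left\{#1\right\}}}
\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Marked infinite-bin models and the radius of analyticity for Barak-Erd\H{o}s graphs}
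\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mallein and Ramassamy showed that the rate $C(p)$ at which longest paths grow in Barak-Erd\H{o}s graphs depends analytically on $p\in(0,1]$. We determine the radius of convergence of $C$ up to a logarithmic factor: at every $p$, it lies between $cp/\log^{11}(2/p)$ and $p$. The proof combines a formula for $C(p)$ in terms of an infinite-bin model carrying a mark with a maximum principle for infinite-bin models with a complex parameter.
\end{abstract}

\section{Introduction and main results}

This article is about how far the growth rate $C(p)$ of longest paths in Barak-Erd\H{o}s graphs can be continued into the complex plane. This function is analytic at every $p\in(0,1]$ and singular at $0$. We show that, up to a power of $\log(1/p)$, its radius of convergence at $p$ is as large as the singularity at $0$ allows.

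We work with the infinite-bin model of Foss and Konstantopoulos~\cite{FK}, a system of balls in a row of bins whose front travels at speed $C(p)$. The mean time that the front spends in bin $H$ converges to $1/C(p)$ as $H\to\infty$. We prove that for real $p$ this convergence takes place on a scale of $H$ which is polylogarithmic in $1/p$, and that for complex $p$ close to the real axis the mean time grows in $H$ at a polylogarithmic exponential rate. Interpolating between the two estimates gives the result.

We state the main theorem first, then the three results on the infinite-bin model from which it follows.

\subsection{Barak-\texorpdfstring{Erd\H{o}s}{Erdos} graphs}

In the Barak-Erd\H{o}s graph~\cite{BE} on $\{1,\ldots,n\}$, the directed edges $(i,j)$ with $i<j$ are present independently with probability $p$. Let $L_n(p)$ be the largest number of edges in a directed path. By a result of Newman~\cite{N}, $L_n(p)/n$ converges in probability to a constant $C(p)$. Mallein and Ramassamy proved in~\cite{MR1} that
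\begin{equation}
\label{eq:BD}
  C(p)=ep\left(1-\frac{\pi^2+o(1)}{2(\log p)^2}\right)\quad\text{as }p\to0,
\end{equation}
and in~\cite[Theorem 1.1]{MR2} that $C$ is analytic on $(0,1]$.

Denote by $R(p)$ the radius of convergence of the Taylor series of $C$ at $p$, so that the latter theorem reads $R(p)>0$. Its proof waits for a run of about $p^{-1}\log(1/p)$ consecutive moves of probability $p$ each. The lower bound on $R(p)$ that it provides is therefore at least exponentially small in $1/p$. Terlat~\cite{T} extended the analyticity to graphs with random weights, and lower bounds on $R(1)$ are given in~\cite{MR1,T} and in the survey~\cite{FKMR}. Our main result shows that $R(p)=p^{1+o(1)}$ as $p\to0$.

\begin{theorem}
\label{thm:radius}
For every small enough $p>0$, the function $C$ extends holomorphically to the disc
\[
  \mathbb{D}_p=\left\{z\in\CC:|z-p|<\frac{p}{\log^{11}(1/p)}\right\},
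\]
and $\sup_{z\in\mathbb{D}_p}|C(z)/z-e|\to0$ as $p\to0$. Moreover, there exists $c>0$ such that
\begin{equation}
\label{eq:radius}
  \forall p\in(0,1],\quad \frac{c\,p}{\log^{11}(2/p)}\leq R(p)\leq p.
\end{equation}
\end{theorem}

Cauchy's inequalities then bound all the derivatives of $C$ at once.

\begin{corollary}
\label{cor:derivatives}
There exists $p_0>0$ such that for all $p\in(0,p_0]$ and $k\geq1$,
\[
  |C^{(k)}(p)|\leq 3\,k!\,p^{1-k}\log^{11k}(1/p).
\]
\end{corollary}

The exponent $1-k$ is optimal for each $k$. Indeed, a bound $O(p^{1-k+\delta})$ with $0<\delta<1$ would give $C(p)=ap+O(p^{1+\delta})$ for some constant $a$ after integration, contrary to~\eqref{eq:BD}.

\begin{remark}
We expect that $R(p)\geq cp$, that is, that $C$ is holomorphic in a sector with vertex $0$. We do not prove this. Theorem~\ref{thm:radius} falls short of it by the logarithmic factor, whose exponent has not been optimized.
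\end{remark}

\subsection{The marked infinite-bin model}

Let $0<p<1$ and $q=1-p$. We write $[n]=(1-q^n)/p$, with $q^\infty=0$. A \emph{configuration} is a finitely supported sequence $X=(X_j,j\geq0)$ of non-negative integers, where $X_j$ counts the balls in bin $j$. The configuration with a single ball, in bin $j$, is denoted by $\ee_j$. We set $N_j=\sum_{i\geq j}X_i$ for $j\geq0$ and $N_j=\infty$ for $j<0$, as well as
\[
  w_j=q^{N_j},\qquad v_j=1-w_j=p[N_j],\qquad \sigma_j=w_j-w_{j-1}.
\]
The \emph{front} is $F=\max\{j:N_j>0\}\geq-1$.

The \emph{infinite-bin model} (with geometric move distribution) is the Markov chain that jumps from $X$ to $X+\ee_j$ with probability $\sigma_j$. As observed in~\cite{FK}, it is obtained by revealing the vertices of a Barak-Erd\H{o}s graph in order and placing each of them in the bin indexed by the length of the longest path ending there. Indeed, a new vertex falls in a bin of index at most $j$ exactly when it receives no edge from the $N_j$ vertices in bins of index at least $j$.

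Let $T_H$ be the first time at which $N_H>0$, and let $t_H$ be its mean when the chain starts from the empty configuration. The front advances with probability at least $p$ at each step. Hence, from any configuration, $T_H$ is dominated by a sum of $H+1$ independent geometric variables of parameter $p$. In particular $T_H/H$ is bounded in $L^2$, and Newman's result gives
\begin{equation}
\label{eq:lln}
  \lim_{H\to\infty}t_H/H=1/C(p).
\end{equation}

A state of the \emph{marked infinite-bin model} is a pair $(X,h)$ with $0\leq h\leq F+1$. We call $h$ the position of the \emph{mark}. From $(X,h)$, this chain jumps to
\begin{equation}
\label{eq:marked}
\begin{cases}
  (X+\ee_i,h),\ 0\leq i<h, &\text{with probability } q\sigma_i,\\
  (X+\ee_i,h),\ i>h, &\text{with probability } \sigma_i,\\
  (X+\ee_h,h) &\text{with probability } q\sigma_h[N_h]/[N_h+1],\\
  (X+\ee_h,h+1) &\text{with probability } pw_h[N_{h-1}+1]/[N_h+1].
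\end{cases}
\end{equation}
Since $p[N_{h-1}+1]=p[N_h+1]+q\sigma_h$ and $[N_h+1]=[N_h]+w_h$, the last two probabilities add up to $q\sigma_h+pw_h$, so the total mass is $1$.

We say that the mark has \emph{escaped} when $h=F+1$. By~\eqref{eq:marked}, this equality then holds forever. Let $K$ be the position of the mark when it first escapes, with $K=\infty$ if it never does. We denote by $\P_n$ the law of the marked model started from $(n\ee_0,0)$.

\begin{theorem}
\label{thm:formula}
For all $0<p<1$ and $H\geq1$, we have
\[
  t_H-t_{H-1}=\sum_{n\geq0}\P_n(K\leq H)\qquad\text{and}\qquad\frac1{C(p)}=\sum_{n\geq0}\P_n(K<\infty).
\]
\end{theorem}

The mark plays the role of a second-class particle. The theorem comes from an intertwining between the transition operator and a discrete gradient, a device used for birth-death processes by Chafa\"i and Joulin~\cite{CJ} among others. Showing that the mark soon either escapes or stops moving, we obtain the following rate of convergence.

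\begin{theorem}
\label{thm:rate}
There exists $c>0$ such that for all small enough $p$ and all $H\geq1$, writing $\ell=\log(1/p)$,
\[
  0\leq\frac1{C(p)}-(t_H-t_{H-1})\leq\frac3p\exp\left(-\frac{cH}{\ell^7(\log\ell)^2}\right).
\]
\end{theorem}

The proof uses exponential sums modelled on the additive martingales of branching random walks~\cite{Big}, over times of order about $\ell^2$. This time scale is familiar from the study of fronts with a cutoff and of branching random walks with selection~\cite{BD,BG}.

Our last result deals with complex values of $q=e^{-\epsilon}$.

\begin{theorem}
\label{thm:complex}
For each $H\geq0$, $t_H$ extends to a holomorphic function of $\epsilon$ on $\{\Re\epsilon>0\}$. There exists $s_0>0$ such that if $\epsilon=se^{i\theta}$ with $0<s\leq s_0$ and $|\theta|\leq1/(\ell\log\ell)$, where $\ell=\log(1/s)$, then
\[
  \forall H\geq0,\quad |t_H|\leq s^{-1}\exp\left(101\,H\ell^2\log\ell\right).
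\]
\end{theorem}

The front needs of order $1/s$ steps to cross a bin. Replacing the complex transition weights by their moduli should thus cost a factor $\exp(c\theta^2/s)$ per bin, which is far too much. We capture the cancellations by allowing the numbers of balls to be complex as well, and by applying a weighted maximum principle in the spirit of Phragm\'en and Lindel\"of.

\paragraph*{Outline of the paper}
Theorems~\ref{thm:formula}, \ref{thm:rate} and~\ref{thm:complex} are proved in Sections~\ref{sec:speed}, \ref{sec:lifetime} and~\ref{sec:complex} respectively, and they are combined in Section~\ref{sec:radius} to give Theorem~\ref{thm:radius}. The constants implicit in $\lesssim$, $\gtrsim$ and $O(\cdot)$ are absolute. Terms $o(1)$ tend to $0$ with $p$ or $s$, uniformly in all other variables.

\section{Intertwining and speed of the infinite-bin model}
\label{sec:speed}

Let $P$ and $Q$ be the transition operators of the infinite-bin model and of the marked model. For a function $g$ of the configuration, we set
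\[
  \nabla g(X,h)=\sum_{j>h}\sigma_j(X)\left(g(X+\ee_j)-g(X+\ee_h)\right).
\]
This measures the effect of preventing the next ball from going further than bin $h$.

\begin{lemma}
\label{lem:intertwining}
For every function $g$, we have $\nabla Pg=Q\nabla g$.
\end{lemma}

\begin{proof}
Fix $(X,h)$ and write $g_{i,j}=g(X+\ee_i+\ee_j)$. Quantities without an argument are evaluated at $X$. We have
\[
  \sigma_i(X+\ee_j)=\begin{cases}q\sigma_i&\text{if }i\leq j,\\ \sigma_i+pw_j\ind{i=j+1}&\text{if }i>j,\end{cases}
\]
and
\[
  \nabla Pg(X,h)=\sum_{j>h}\sum_{i\geq0}\sigma_j\left(\sigma_i(X+\ee_j)g_{i,j}-\sigma_i(X+\ee_h)g_{i,h}\right).
\]
The terms with $i<h$ add up to $\sum_{i<h}q\sigma_i\nabla g(X+\ee_i,h)$, which corresponds to the first line of~\eqref{eq:marked}. For $j>h$ we have $\sum_{i>h}\sigma_i(X+\ee_j)=v_h+pw_h$, so the terms with $i>h$ add up to
\[
  \sum_{j>h}\sigma_j\left(\nabla g(X+\ee_j,h)+(v_h+pw_h)g_{j,h}\right)-v_h\Big(\sum_{i>h}\sigma_ig_{i,h}+pw_hg_{h+1,h}\Big).
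\]
This equals $\sum_{j>h}\sigma_j\nabla g(X+\ee_j,h)+pw_h\beta$, where
\[
  \beta=\sum_{j>h}\sigma_j(g_{j,h}-g_{h+1,h}).
\]
The sum corresponds to the second line of~\eqref{eq:marked}. Finally, the terms with $i=h$ add up to $q\sigma_h(\beta+v_h\alpha)$, where $\alpha=g_{h+1,h}-g_{h,h}$.

We are left with $(q\sigma_h+pw_h)\beta+q\sigma_hv_h\alpha$. Since
\[
  \nabla g(X+\ee_h,h)=\beta+p[N_h+1]\alpha\quad\text{and}\quad\nabla g(X+\ee_h,h+1)=\beta,
\]
this is the contribution of the last two lines of~\eqref{eq:marked} to $Q\nabla g(X,h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $\chi=\ind{N_H=0}$, and let $f=\sum_{n\geq0}P^n\chi$ be the mean of $T_H$ as a function of the initial configuration. We have $\nabla\chi=-\sigma_H\ind{N_H=0,\,h<H}$, and Lemma~\ref{lem:intertwining} gives $\nabla f=\sum_{n\geq0}Q^n\nabla\chi$. Thus, when $N_H=0$, the number $-\nabla f(X,h)$ is the probability that the mark is strictly to the left of $H$ just before the first ball lands in bin $H$. At that moment the front is at $H-1$, so this event is $\{K>H\}$.

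On the other hand, when $N_H=0$,
\[
  \nabla f(X,0)=Pf(X)-f(X+\ee_0)=f(X)-1-f(X+\ee_0).
\]
Taking $X=n\ee_0$, we obtain
\begin{equation}
\label{eq:telescope}
  f(n\ee_0)-f((n+1)\ee_0)=\P_n(K\leq H).
\end{equation}
Started from $n\ee_0$, the bins $1,2,\ldots$ can be coupled with a shifted copy of the model started from the empty configuration, until a ball lands in bin $0$. This ever happens with probability at most $q^n/p$. As the hitting times are bounded in $L^2$, we get $f(n\ee_0)\to t_{H-1}$. Summing~\eqref{eq:telescope} over $n$ proves the first formula. The second one follows from~\eqref{eq:lln} and monotone convergence.
\end{proof}

\section{Lifetime of the mark}
\label{sec:lifetime}

In this section $p$ is smaller than a suitable absolute constant, and
\[
  \ell=\log(1/p),\qquad\eta=1/\ell,\qquad J=\ell^2\log\ell.
\]
We run the marked model in continuous time, with generator $\calG=(Q-I)/p$. By~\eqref{eq:marked}, for $j\geq0$ the variable $N_j$ increases by one at rate $[N_{j-1}+\ind{j\leq h}]$, and $[N_j]$ then increases by $w_j$. The mark moves at rate $w_h[N_{h-1}+1]/[N_h+1]$, always together with a jump of $N_h$. Sums over $j$ run over $\Z$ unless specified. The total jump rate is $1/p$ and the functionals below grow at most exponentially in the number of jumps, so Dynkin's formula applies to them.

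\begin{lemma}
\label{lem:basic}
The following holds for any initial state.
\begin{enumerate}[(i)]
\item The variables $y_j=[N_j]\ind{j\geq h}$ satisfy $\calG y_j=w_jy_{j-1}$ for all $j\in\Z$.
\item The variable $V=v_h$ is the conditional probability that the mark never moves again. It satisfies $\calG V\geq(1-V)v_{h+1}$.
\item The mark moves at least $k$ times by time $t$ with probability at most $p^{-1}e^{1+2et-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (i) is clear for $j\neq h$. For $j=h$, it reads
\[
  w_h[N_{h-1}+1]-w_h\frac{[N_{h-1}+1]}{[N_h+1]}[N_h+1]=0.
\]
If the mark starts from $j$, then $py_j$ is therefore a bounded martingale. If the mark never moves then $N_j\to\infty$, so this martingale converges to the indicator of that event. Moreover $\calG V=w_hv_{h+1}[N_{h-1}+1]/[N_h+1]$, which proves (ii).

For (iii), let $W=\sum_{j<h}e^j[N_j+1]$, so that $e^{h-1}\leq W\leq e^h/p$. As $[N_h+2]\leq2[N_h+1]$, we have $\calG W\leq2\sum_{j\leq h}e^j[N_{j-1}+1]=2eW$, and Markov's inequality concludes.
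\end{proof}

For $\lambda\in[1,2]$, we set
\[
  Z_\lambda=\sum_je^{\lambda j}[N_j]\quad\text{and}\quad\kappa_\lambda=\frac1{Z_\lambda}\sum_je^{\lambda j}[N_j]w_{j+1}\leq1.
\]
The jumps of $Z_\lambda$ are non-negative and $O(e^{\lambda F})$, and
\begin{equation}
\label{eq:GZ}
  e^\lambda\kappa_\lambda Z_\lambda\leq\calG Z_\lambda\leq e^\lambda\kappa_\lambda Z_\lambda+2e^{\lambda h}.
\end{equation}
We first show that one does not wait long for the front bin to carry a polylogarithmic share of $Z_1$.

\begin{lemma}
\label{lem:share}
There exists an absolute constant $\delta>0$ such that, for any initial state, the time $\tau=\inf\{t\geq0:e^F\geq\delta\eta^2Z_1\}$ satisfies $\E(\tau)\lesssim\ell^2$.
\end{lemma}

\begin{proof}
Let $\lambda=1+\eta$. Since $e^F\leq Z_1$, we have $Z_\lambda\leq Z_1^\lambda$. The indices $j$ with $e^j\leq pZ_1/4$ contribute at most $Z_1/2$ to $Z_1$, hence $Z_\lambda\geq(pZ_1/4)^\eta Z_1/2\gtrsim Z_1^\lambda$. Therefore $\Theta=\lambda^{-1}\log Z_\lambda-\log Z_1$ is bounded by an absolute constant.

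As $w_{j+1}$ is non-decreasing in $j$, we have $\kappa_\lambda\geq\kappa_1$. In addition,
\[
  1-\kappa_1=\frac1{Z_1}\sum_je^jv_j[N_{j+1}]\leq\frac1e.
\]
Before time $\tau$, both $e^h/Z_1$ and the relative jumps of $Z_\lambda$ are $O(\delta\eta^2)$. Using~\eqref{eq:GZ} and $x(1-x)\leq\log(1+x)\leq x$ for $x\geq0$, we get
\[
  \calG\Theta\geq\kappa_1\left(\frac{e^\lambda}\lambda-e\right)-O(\delta\eta^2).
\]
Since $e^\lambda/\lambda-e\geq\eta^2$, this is at least $\eta^2/2$ for $\delta$ small enough. The lemma follows by optional stopping.
\end{proof}

From such a state, a mark which has not escaped has a fair chance of being left behind.

\begin{lemma}
\label{lem:freeze}
Assume that initially $h\leq F$ and $e^F\geq\delta\eta^2Z_1$. Then the probability that the mark never moves after time $6J$ is $\gtrsim\ell^{-5}/\log\ell$.
\end{lemma}

\begin{proof}
Let $F_0$ be the initial front, $b_t=F_0+1+et$ and $x_j=j-b_t$. With $\psi(x)=(e^{(1-\eta)x}-e^x)\ind{x<0}$, we define for $0\leq t\leq6J$
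\[
  M=\sum_jy_j\psi(x_j)\quad\text{and}\quad Y=e^{-b_t}Z_1+2(6J-t)+1.
\]
At time $0$ we have $M\geq\psi(-1)\geq\eta/e$ and $Y\leq13J$. We write $\calA=\partial_t+\calG$; as $\psi$ is Lipschitz, time derivatives may be taken almost everywhere.

We collect some estimates on $M$ and $Y$. For $x_j\geq-2\ell$, both $\psi(x_j)$ and $\psi(x_j+1)$ are $O(e^{x_j})$. Using $[N_j]\leq1/p$ for the other indices, we obtain
\begin{equation}
\label{eq:MY}
  M+\sum_jy_j\psi(x_j+1)\lesssim Y.
\end{equation}
For $x<0$,
\[
  \psi(x+1)-e\psi'(x)\geq e(e^{-\eta}-1+\eta)e^{(1-\eta)x}\geq\eta^2\psi(x).
\]
Since $1-w_{j+1}\leq v_{h+1}$ for $j\geq h$, Lemma~\ref{lem:basic}(i) and~\eqref{eq:MY} yield
\begin{equation}
\label{eq:AM}
  \calA M=\sum_jy_j\left(w_{j+1}\psi(x_j+1)-e\psi'(x_j)\right)\geq\eta^2M-O(v_{h+1}Y).
\end{equation}
A jump increases each $y_j$ by at most $1$. As $\psi(x)\leq\eta|x|e^{(1-\eta)x}\ind{x<0}$, it increases $M$ by at most $O(\eta)$. The jumps of $Y$ are non-negative, and by~\eqref{eq:GZ},
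\begin{equation}
\label{eq:AY}
  \calA Y\leq0\quad\text{and}\quad\calG Y\leq3Y\qquad\text{as long as }h\leq b_t.
\end{equation}

For $A>0$, let $\rho$ be the first time at which $Y\geq A$, or $h\geq b_t$, or $V\geq1/2$, or $t=6J$. We set $U=M(1-Y/A)$. In the product rule for $\calA(MY)$, the term coming from simultaneous jumps is at most $O(\eta)\calG Y$. By~\eqref{eq:AM} and~\eqref{eq:AY}, there is thus an absolute constant $c_1\geq1$ such that before time $\rho$,
\[
  \calA U\geq\eta^2U-c_1Av_{h+1}-c_1\eta Y/A.
\]
Before $\rho$ we also have $\calG V\geq v_{h+1}/2$, so $S=e^{-\eta^2t}U+2c_1AV$ satisfies
\[
  \calA S\geq-c_1e^{-\eta^2t}\eta Y/A.
\]
By~\eqref{eq:AY}, $\E(Y_t\ind{t<\rho})\leq13J$. Choosing $A=200c_1J\ell^2$, we have $U_0\geq\eta/3$ and
\[
  \E(S_\rho)\geq U_0-\frac{13c_1J}{\eta A}\geq\frac\eta4.
\]

By~\eqref{eq:MY}, $U\lesssim A$ at all times. At time $\rho$, either $U\leq0$ (if $Y\geq A$ or $h\geq b_t$), or $V\geq1/2$, or $e^{-\eta^2\rho}=\ell^{-6}$. In all cases $S_\rho\lesssim A(V_\rho+\ell^{-6})$. Hence
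\[
  \E(V_\rho)+\ell^{-6}\gtrsim\eta/A\gtrsim\ell^{-5}/\log\ell,
\]
and the result follows from Lemma~\ref{lem:basic}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $u(k)$ be the supremum over initial states of the probability that the mark makes a $k$th move and has not escaped just after it. By the strong Markov property, $u(k+k')\leq u(k)u(k')$.

By Lemma~\ref{lem:share}, $\P(\tau\leq J)\geq1/2$. At time $\tau$, either the mark has escaped or Lemma~\ref{lem:freeze} applies. Thus with probability $\gtrsim\ell^{-5}/\log\ell$, the mark has escaped by time $7J$ or never moves after that time. By Lemma~\ref{lem:basic}(iii), it makes $k_0=\lceil40J\rceil$ moves by time $7J$ with probability at most $e^{-J}$. Therefore $1-u(k_0)\gtrsim\ell^{-5}/\log\ell$, and
\[
  \forall k\geq1,\quad u(k)\leq2e^{-2\gamma k}\qquad\text{for some }\gamma\gtrsim\ell^{-7}(\log\ell)^{-2}.
\]

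Under $\P_n$, the mark moves at least once with probability $q^n$. Hence
\[
  \P_n(H<K<\infty)\leq\min(q^n,u(H))\leq\sqrt2\,q^{n/2}e^{-\gamma H}.
\]
As $1-\sqrt q\geq p/2$, the sum over $n$ is at most $3p^{-1}e^{-\gamma H}$. We conclude with Theorem~\ref{thm:formula}.
\end{proof}

\section{Hitting times for a complex parameter}
\label{sec:complex}

We now prove Theorem~\ref{thm:complex}. Since $t_0=1$, we fix $H\geq1$. For $x=(x_0,\ldots,x_{H-1})\in\CC^H$ with non-negative real parts, let $u_j=x_j+\cdots+x_{H-1}$ and $u_H=0$, and set
\[
  \sigma_0(x)=e^{-u_0},\qquad\sigma_j(x)=e^{-u_j}-e^{-u_{j-1}}\quad(1\leq j\leq H).
\]
These numbers add up to $1$. For $\epsilon>0$ and $x=\epsilon X$, they are the transition probabilities of the infinite-bin model. For $\Re\epsilon>0$, we define
\[
  f_\epsilon(x)=\sum_{n\geq0}\ \sum_{0\leq j_1,\ldots,j_n<H}\ \prod_{m=1}^n\sigma_{j_m}\left(x+\epsilon(\ee_{j_1}+\cdots+\ee_{j_{m-1}})\right).
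\]
We have $|\sigma_j(x)|\leq2e^{-\Re x_j}$ for $j<H$. A word in which each letter $j$ appears $n_j$ times thus contributes at most
\[
  2^n\exp\Big(-\Re\epsilon\sum_j\binom{n_j}2\Big)\leq2^n\exp\left(-\frac{\Re\epsilon}2\left(\frac{n^2}H-n\right)\right).
\]
The series therefore converges uniformly in $x$, and locally uniformly in $\epsilon$. In particular $f_\epsilon(0)$ is a holomorphic extension of $t_H=\sum_n\P(T_H>n)$.

From now on $\epsilon=s\omega$, where $s$ is smaller than a suitable absolute constant and
\[
  \omega=e^{i\theta},\qquad\ell=\log(1/s),\qquad|\theta|\leq\vartheta:=\frac1{\ell\log\ell}.
\]
The function $f(z)=f_\epsilon(sz)$ is bounded and continuous, it is holomorphic in each $z_j$ on $\{\Re z_j>0\}$, and
\begin{equation}
\label{eq:f}
  f(z)=1+\sum_{j<H}\sigma_j(sz)f(z+\omega\ee_j).
\end{equation}

We measure how far a complex number is from being positive by the subadditive function $D(\zeta)=|\zeta|-\Re\zeta$. The weights $\sigma_j$ are controlled by the following inequality.

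\begin{lemma}
\label{lem:defect}
We have $\sum_{j\leq H}D(\sigma_j(x))\leq2\sum_{j<H}e^{-\Re u_j/2}D(x_j)$.
\end{lemma}

\begin{proof}
Consider the path which starts from $u_H=0$ and, for $j=H-1,\ldots,0$, goes horizontally from $u_{j+1}$ to $u_{j+1}+\Re x_j/2$ and then straight to $u_j$. From $u_0$ it goes horizontally to infinity. The $\sigma_j$ are the integrals of $e^{-u}du$ over consecutive pieces of this path, and $\int e^{-\Re u}d\Re u=1=\sum_j\Re\sigma_j$. Hence
\[
  \sum_{j\leq H}D(\sigma_j)\leq\int e^{-\Re u}\left(|du|-d\Re u\right).
\]
Horizontal segments contribute nothing. On the segment ending at $u_j$ we have $\Re u\geq\Re u_j/2$. Its increment satisfies $D(x_j-\Re x_j/2)\leq2D(x_j)$, because $D(a+ib)=b^2/(a+\sqrt{a^2+b^2})$.
\end{proof}

We next define the weight of the maximum principle. For $a\geq0$, let
\[
  k(a)=1-100\log\left(1-e^{-s(a+\ell^2)/2}\right),\qquad g(a)=-k'(a)=\frac{50s}{e^{s(a+\ell^2)/2}-1}.
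\]
The function $g$ is positive and decreasing, and
\begin{equation}
\label{eq:kg}
\begin{gathered}
  1\leq k\leq101\ell,\qquad|g'|\leq\frac{2g}{\ell^2},\qquad g(a)\leq\frac{100}{a+\ell^2},\\
  g(a)\gtrsim\frac1{a+\ell^2}\quad\text{if }sa\leq1.
\end{gathered}
\end{equation}
Let $\calS=\{\zeta:|\arg\zeta|\leq4\vartheta\}\cup\{0\}$. This cone is stable under adding $\omega$, and $D(\zeta)\lesssim\vartheta^2\Re\zeta$ on it. For $z\in\calS^H$, we set $a_i=\Re(z_i+\cdots+z_{H-1})$, $a_H=0$ and
\[
  \Phi(z)=\sum_{i<H}\left(k(a_i)D(z_i)+\vartheta^{-1}k(\Re z_i)+s\Re z_i\right)\geq0.
\]
The decay of $k$ when balls are added is what pays for the errors. In the first term it compensates the phases of the $\sigma_j$, and in the second one the fact that the jumps are not infinitesimal. The third term ensures that $|f|e^{-\Phi}$ attains its maximum on $\calS^H$.

In the rest of the section, $z$ is a point where this maximum is attained. By~\eqref{eq:f}, $f(z)\neq0$. For $j<H$, we set $r_j=f(z+\omega\ee_j)/f(z)$ and
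\[
  b_j=\sum_{i\leq j}g(a_i)D(z_i)+\vartheta^{-1}g(\Re z_j),\qquad E_j=\frac{b_j}\ell+\frac\ell{\Re z_j+\ell^2}+s.
\]
We also set $r_H=0$, $b_H=1$ and $E_H=0$. As $g$ is decreasing,
\begin{equation}
\label{eq:small}
  \sum_{i<H}g(a_i)D(z_i)\lesssim\vartheta^2\int_0^\infty g(a)\,da\lesssim\vartheta^2\ell=o(1).
\end{equation}
Together with~\eqref{eq:kg}, this shows that $b_j$ and $E_j$ are $o(1)$ for $j<H$.

\begin{lemma}
\label{lem:contact}
For all $0\leq j\leq H$ and $\sigma\in\CC$, we have
\[
  \Re\left(\bar\omega\sigma(r_j-1)\right)\leq3D(\sigma)-|\sigma|b_j/2+O(|\sigma|E_j).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $|\sigma|=1$, so that $D(\sigma)=|\sigma-1|^2/2$. The inequality $(a+b)^2\leq3a^2+\frac32b^2$ gives $D(\bar\omega\sigma)\leq3D(\sigma)+\frac34\vartheta^2$, whence
\begin{equation}
\label{eq:triangle}
  \Re\left(\bar\omega\sigma(r_j-1)\right)\leq|r_j|-1+3D(\sigma)+\tfrac34\vartheta^2.
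\end{equation}
This settles the case $j=H$.

Let $j<H$, and let $|\zeta|\leq2$ be such that $z_j+\zeta\in\calS$. By~\eqref{eq:kg},
\begin{equation}
\label{eq:exp1}
  \Phi(z+\zeta\ee_j)-\Phi(z)=k(a_j)\left(D(z_j+\zeta)-D(z_j)\right)-b_j\Re\zeta+O(E_j).
\end{equation}
If $\Re z_j>\ell^2$, we set $\alpha=\arg z_j$ and $\xi=k(a_j)(e^{-i\alpha}-1)$. Since $|z_j+\zeta|=|z_j|+\Re(e^{-i\alpha}\zeta)+O(1/|z_j|)$, we then have
\begin{equation}
\label{eq:exp2}
  \Phi(z+\zeta\ee_j)-\Phi(z)=\Re\left((\xi-b_j)\zeta\right)+O(E_j).
\end{equation}
We distinguish whether or not $z_j$ is close to the boundary of $\calS$.

Assume first that $\Re z_j\leq\ell^2$ or $|\arg z_j|\geq3\vartheta$. We claim that
\[
  \Phi(z+\omega\ee_j)-\Phi(z)\leq-\vartheta^2-b_j+O(E_j).
\]
If $\Re z_j\leq\ell^2$, this follows from~\eqref{eq:exp1}, because $D(z_j+\omega)-D(z_j)\leq D(\omega)\leq\vartheta^2$ and $\ell\vartheta^2\lesssim E_j$. Otherwise it follows from~\eqref{eq:exp2}, because $k\geq1$ and
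\[
  \cos(\alpha-\theta)-\cos\theta\leq\cos2\vartheta-\cos\vartheta\leq-\vartheta^2.
\]
By maximality of $z$, we deduce that $|r_j|\leq1-\frac34(\vartheta^2+b_j)+O(E_j)$, and we conclude with~\eqref{eq:triangle}.

Assume now that $\Re z_j>\ell^2$ and $|\alpha|<3\vartheta$. As $\ell^2\vartheta\to\infty$, the closed disc of radius $2$ around $z_j$ lies in the interior of $\calS$. The function
\[
  \phi(\zeta)=e^{-(\xi-b_j)\zeta}f(z+\zeta\ee_j)/f(z)
\]
is holomorphic on $\{|\zeta|\leq2\}$, with $\phi(0)=1$. By maximality of $z$ and~\eqref{eq:exp2}, $\Re\phi\leq|\phi|\leq1+O(E_j)$ on this disc. The Borel-Carath\'eodory inequality gives $|\phi(\omega)-1|\leq2\sup\Re(\phi-1)=O(E_j)$. Since $|\xi|\lesssim\ell\vartheta=o(1)$, we obtain
\begin{equation}
\label{eq:rj}
  \bar\omega(r_j-1)=\nu-b_j(1+o(1))+O(E_j),\qquad\text{where }\nu=\bar\omega(e^{\xi\omega}-1).
\end{equation}
Now $\nu=\xi+\frac12\xi^2(1+o(1))$, while $\Re\xi\leq0$ and $\xi^2=-|\xi|^2e^{-i\alpha}$. Hence $\Re\nu\leq-|\nu|^2/3$, and
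\[
  \Re(\sigma\nu)\leq-\tfrac13|\nu|^2+|\sigma-1||\nu|\leq\tfrac34|\sigma-1|^2=\tfrac32D(\sigma).
\]
Finally, $-b_j\Re(\sigma(1+o(1)))=b_j(D(\sigma)-1+o(1))\leq D(\sigma)-b_j/2$. Together with~\eqref{eq:rj}, these two bounds complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Write $\sigma_j=\sigma_j(sz)$ and $B=\sum_{j\leq H}|\sigma_j|b_j$. Equation~\eqref{eq:f} reads $\sum_{j\leq H}\sigma_j(r_j-1)=-1/f(z)$, so by Lemma~\ref{lem:contact},
\begin{equation}
\label{eq:balance}
  \frac1{|f(z)|}\geq\frac B2-3\sum_{j\leq H}D(\sigma_j)-O\Big(\sum_{j\leq H}|\sigma_j|E_j\Big).
\end{equation}
We estimate the three terms in turn, using that for $0\leq i<H$,
\begin{equation}
\label{eq:tail}
  \sum_{j>i}|\sigma_j|\geq\Big|\sum_{j>i}\sigma_j\Big|\geq1-e^{-sa_i}.
\end{equation}

Let $i\leq H$ be the smallest index such that $sa_i\leq1$. We have $\sum_{j\geq i}|\sigma_j|\geq1-1/e$, trivially if $i=0$ and by~\eqref{eq:tail} otherwise. By~\eqref{eq:kg}, $b_j\gtrsim s/\vartheta$ for all $j\geq i$. Thus
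\begin{equation}
\label{eq:B}
  B\gtrsim s\ell\log\ell.
\end{equation}

Next, by~\eqref{eq:small} we have $b_H\geq\sum_{i<H}g(a_i)D(z_i)$. Exchanging the sums and using~\eqref{eq:tail}, we get
\[
  B\geq\sum_{i<H}g(a_i)(1-e^{-sa_i})D(z_i)\geq25s\sum_{i:\,a_i\geq\ell^2}e^{-sa_i/2}D(z_i).
\]
The remaining indices satisfy $\sum_{i:\,a_i<\ell^2}D(z_i)\lesssim\vartheta^2\ell^2=o(1)$. Lemma~\ref{lem:defect} therefore gives
\[
  3\sum_{j\leq H}D(\sigma_j)\leq B/4+s.
\]

Lemma~\ref{lem:defect} also shows that $\sum_j|\sigma_j|=1+\sum_jD(\sigma_j)\leq2$, since $s\sum_ie^{-sa_i/2}\Re z_i\leq2$. Distinguishing whether or not $s\Re z_j\leq1$ and using~\eqref{eq:kg}, we have $E_j\lesssim b_j/\log\ell+s\ell$. By~\eqref{eq:B}, it follows that
\[
  \sum_{j\leq H}|\sigma_j|E_j\lesssim B/\log\ell+s\ell=o(B).
\]

Inserting these bounds in~\eqref{eq:balance} yields $1/|f(z)|\geq B/5\geq s$. As $z$ is a maximizer and $\Phi\geq0$, we conclude that
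\[
  |t_H|=|f(0)|\leq e^{\Phi(0)}|f(z)|\leq s^{-1}\exp\left(101\,H\ell^2\log\ell\right).\qedhere
\]
\end{proof}

\section{Radius of analyticity of \texorpdfstring{$C(p)$}{C(p)}}
\label{sec:radius}

We combine Theorems~\ref{thm:rate} and~\ref{thm:complex} through the two-constants theorem (see~\cite[Section 4.3]{R}), in the following form. Let $\phi$ be holomorphic on a neighborhood of the disc $\{|\epsilon-\epsilon_0|\leq r\}$, with $\epsilon_0$ real. If $|\phi|\leq A$ on the real diameter and $|\phi|\leq B$ on the disc, then inside the disc
\begin{equation}
\label{eq:twoconstants}
  |\phi(\epsilon)|\leq A^{1-\beta}B^\beta\qquad\text{for some }0\leq\beta\leq2|\epsilon-\epsilon_0|/r.
\end{equation}
Here $\beta=\frac2\pi\big|\arg\frac{1+\zeta}{1-\zeta}\big|$, with $\zeta=(\epsilon-\epsilon_0)/r$, is the harmonic measure of the half-circle in the half-disc containing $\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
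Let $p$ be small, $\ell=\log(1/p)$, $\epsilon_0=-\log(1-p)$ and $r=\epsilon_0/(2\ell\log\ell)$. We regard $m_H=t_H-t_{H-1}$ as a holomorphic function of $\epsilon$. Theorem~\ref{thm:complex} applies on the disc $\{|\epsilon-\epsilon_0|\leq r\}$. With $\Gamma=300\,\ell^2\log\ell$, it shows that on this disc, for all $H\geq1$,
\[
  |pm_H|\leq e^{\Gamma H}\quad\text{and}\quad|p(m_{H+1}-m_H)|\leq e^{\Gamma H}.
\]
On the real diameter we have $1-e^{-\epsilon}=p(1+o(1))$. By Theorem~\ref{thm:rate} and~\eqref{eq:BD}, there we have
\[
  |pm_H|\leq1\quad\text{and}\quad|p(m_{H+1}-m_H)|\leq4e^{-\gamma H},
\]
where $\gamma=c'\ell^{-7}(\log\ell)^{-2}$ for an absolute constant $c'>0$.

Let $H_0=\lceil20\gamma^{-1}\log\ell\rceil$ and
\[
  r'=\frac r{2\Gamma H_0}\gtrsim\frac p{\ell^{10}(\log\ell)^5}.
\]
For $|\epsilon-\epsilon_0|\leq r'$, inequality~\eqref{eq:twoconstants} holds with $\beta\leq1/(\Gamma H_0)$. Hence $|pm_{H_0}|\leq e$ and
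\[
  |p(m_{H+1}-m_H)|\leq4\exp\left(-(1-\beta)\gamma H+H/H_0\right)\leq4e^{-\gamma H/2}.
\]
The sum of the right-hand side over $H\geq H_0$ is $O(\gamma^{-1}\ell^{-10})=o(1)$. Thus $m_H$ converges uniformly on $\{|\epsilon-\epsilon_0|<r'\}$ to a holomorphic function $m$ with $|pm|\leq3$. For real $\epsilon$ we have $m(\epsilon)=1/C(1-e^{-\epsilon})$.

If $z\in\mathbb{D}_p$, then $\epsilon=-\log(1-z)$ satisfies $|\epsilon-\epsilon_0|\leq2p\ell^{-11}=o(r')$. By the Schwarz lemma and~\eqref{eq:BD},
\[
  pm(\epsilon)=pm(\epsilon_0)+o(1)=1/e+o(1).
\]
In particular $m(\epsilon)\neq0$. The function $z\mapsto1/m(-\log(1-z))$ is therefore a holomorphic extension of $C$ to $\mathbb{D}_p$, and it equals $(e+o(1))z$ uniformly on that disc.

This gives the lower bound in~\eqref{eq:radius} for $p$ smaller than some $p_0>0$. On $[p_0,1]$, the radius $R$ is bounded away from $0$ by compactness, since $C$ is analytic on $(0,1]$ by~\cite[Theorem 1.1]{MR2}.

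Finally, suppose that $R(p)>p$ for some $p\in(0,1]$. The sum of the Taylor series at $p$ would be analytic on a neighborhood of $[0,p]$, and it would agree with $C$ on $(0,p]$. We would then have $C(x)=ex+O(x^2)$ as $x\to0$, which contradicts~\eqref{eq:BD}.
\end{proof}

\end{document}
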